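\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\db}{\bar\partial_b}
\newcommand{\Zb}{\bar Z}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Proof}{\noindent{\sc Proof:}\ }
\newcommand{\Proofof}[1]{\noindent{\sc Proof} of #1:\ }
\newcommand{\ProofEnd}{\hfill$\Box$\medskip}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title{$L^p$ solvability of the tangential Cauchy--Riemann equation
on quadrics of higher codimension\footnotetext{\emph{2020 Math Subject
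Classification:} 32W10, 32V20, 42B25, 32M15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Shilov boundaries of Siegel domains on which the
equation $\db u=f$ can be solved with $L^p$ estimates. For $p=2$ this
is always possible. For $1<p<\infty$, $p\neq2$, it is possible for
functions $u$ if and only if the cone of positive Levi forms is
polyhedral. It is possible in all degrees if and only if the Levi forms
are simultaneously diagonalizable, which is the hypothesis of Nagel,
Ricci and Stein. The negative results apply to every solution,
canonical or not, on arbitrarily small neighborhoods. As a consequence,
on the complex Stiefel manifolds of rank at least two, $\db$ has closed
range in $L^p$ only for $p=2$.
\end{abstract}

\section{Introduction}

Let $\Phi:\C^n\times\C^n\to\C^m$ be a Hermitian map, linear in the
first variable, and let
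\[
M=\bigl\{(z,w)\in\C^n\times\C^m\ :\ \im w=\Phi(z,z)\bigr\}
\]
be the associated \emph{quadric}. These manifolds are the second order
models of CR submanifolds of codimension $m$. We identify $M$ with
$\C^n\times\R^m$ through $g=(z,x)$, $x=\re w$, and use Lebesgue
measure. The scalar Levi forms are $H_\la=\la\cdot\Phi$, $\la\in\R^m$.
We assume throughout that the cone
\[
\Lambda=\{\la\in\R^m\ :\ H_\la\text{ is positive definite}\}
\]
is not empty, so that $M$ is the Shilov boundary of a Siegel domain.
When $m=1$, $M$ is the Heisenberg group. A typical example in higher
codimension is
\begin{equation}\label{matrix}
\Phi(z,z)=zz^*,\qquad z\in\C^{r\times b},
\end{equation}
for which $\Lambda$ is the cone of positive definite Hermitian
$r\times r$ matrices. We call $\Phi$ \emph{diagonalizable} if some
basis of $\C^n$ diagonalizes all the forms $H_\la$.

A basic problem on these manifolds is to solve $\db u=f$ with estimates
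in $L^p$. The known results are as follows. The Heisenberg group was
treated in \cite{FoS,GKS}. Nagel, Ricci and Stein \cite{NRS} developed
the $L^p$ theory of the Kohn Laplacian when $\Phi$ is diagonalizable,
and introduced flag kernels for that purpose. For general $\Phi$, Peloso
and Ricci \cite{PR1,PR2} characterized solvability for smooth data in
terms of the signatures of the $H_\la$, by $L^2$ methods. Boggess and
Raich \cite{BR1,BR2} obtained sharp estimates for the Green operator on
quadrics whose Levi eigenvalues do not vanish, apart from null
variables. None of these works decides whether $L^p$ estimates persist
when the $H_\la$ degenerate along a curved hypersurface, as they do in
\eqref{matrix} for $r\ge2$.

In that situation Fefferman's theorem on the ball multiplier \cite{F}
makes projections of Szeg\H{o} type unbounded; see for instance
\cite{CP}. This is an obstruction for the canonical solution only. The
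kernel of $\db$ is infinite dimensional, and another solution could be
better. Our purpose is to settle the question for arbitrary solutions.
We use a deliberately weak notion, in which
$\langle g\rangle=1+|z|+|x|$.

\begin{definition}\label{def}
Let $1\le p\le\infty$ and $0\le q\le n-1$. We say that $M$ has
\emph{$L^p$ estimates in degree $q$} if there are a neighborhood $U$ of
the origin and constants $k,C\ge0$ with the following property. For
every $(0,q)$-form $u$ with coefficients in $C_c^\infty(M)$ there is a
form $\tilde u\in L^p(U)$ such that
\begin{equation}\label{est}
\db\tilde u=\db u\ \text{ in }U,\qquad
\|\tilde u\|_{L^p(U)}\le C\,\|\langle\cdot\rangle^k\,\db u\|_{L^p(M)}.
\end{equation}
\end{definition}

The data are exact, so no compatibility condition is involved. The
solution need not depend linearly on them, and is required only near one
point. The usual local and global estimates all imply \eqref{est}. We
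shall see that $L^2$ estimates hold on every $M$ and in every degree.
Our first result describes the other exponents.

\begin{theorem}\label{th1}
Let $1<p<\infty$, $p\ne2$. Then $M$ has $L^p$ estimates in degree $0$
if and only if the cone $\Lambda$ is polyhedral.
\end{theorem}

The second result shows that the class of quadrics studied in \cite{NRS}
cannot be enlarged if one wants an $L^p$ theory for the whole complex.

\begin{theorem}\label{th2}
Let $1<p<\infty$, $p\ne2$. Then $M$ has $L^p$ estimates in every degree
if and only if $\Phi$ is diagonalizable.
\end{theorem}

We prove somewhat more. In both theorems the condition is also necessary
for $p=1$ and $p=\infty$. When it holds and $1<p<\infty$, the solution
is global and linear in the datum, and satisfies
\begin{equation}\label{strong}
\|e^{-c|z|^2}\tilde u\|_{L^p(M)}\le C\,\|\db u\|_{L^p(M)}
\end{equation}
for some $c>0$. Sufficiency in Theorem \ref{th2} is close to
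\cite{NRS}, and we include a short proof for completeness. To our
knowledge the other three implications are new.

For $m\le2$ the map $\Phi$ is always diagonalizable. The first
counterexample is therefore
$\Phi(z,z)=(|z_1|^2,|z_2|^2,\re z_1\bar z_2)$, a quadric in $\C^5$
for which $\Lambda$ is a light cone. The two conditions are different.
Indeed, for
\[
\Phi(z,z)=\bigl(|z_1|^2+|z_4|^2,\ |z_2|^2+|z_5|^2,\
|z_3|^2+|z_4+z_5|^2\bigr)
\]
the cone $\Lambda$ is an octant, while $\det H_\la$ has the irreducible
factor $\la_1\la_2+\la_1\la_3+\la_2\la_3$.

The obstruction persists on compact manifolds.

\begin{theorem}\label{th3}
Let $S$ be the Shilov boundary of an irreducible bounded symmetric
domain of rank at least two which is not of tube type, and let
$1\le p\le\infty$, $p\ne2$. Then $\db$, acting on functions, does not
have closed range in $L^p(S)$. On the Stiefel manifolds
\[
S=\{Z\in\C^{r\times(r+b)}:ZZ^*=I\},\qquad r\ge2,\ b\ge1,
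\]
the range is closed if and only if $p=2$.
\end{theorem}

It also occurs when there is no cohomology. For \eqref{matrix} with
$r,b\ge2$, every closed $(0,1)$-form in $L^2$ has a solution in
$L^2_{\rm loc}$, but for each $p\ne2$ some closed form in $L^p$ has no
$L^p$ solution near the origin (Corollary \ref{cor}).

Let us describe the counterexamples. When $H_\la$ has a kernel, the
Gaussian wave packets of frequency $\la$ do not decay along it, and
$\db$ acts on them as the ordinary $\bar\partial$ operator of a complex
line. If the kernel turns with $\la$, these lines can be arranged as in
a Besicovitch set. On each line we place a datum and a test function
whose $\bar\partial$ derivatives lie in different strips, and which
have a nonzero pairing by Cauchy's theorem. No CR correction changes
this pairing. The packets overlap over one strip and are disjoint over
the other, and random signs then give a contradiction. The use of
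Besicovitch sets is modeled on \cite{F}. Duality and Rademacher sums are
combined in \cite[\S4.6]{BBGRS} to obtain lower bounds modulo the kernel
of the wave operator, and we use them in the same way modulo the kernel
of $\db$. For $\bar\partial$ with plurisubharmonic weights,
counterexamples for $p>2$ of a different nature are in \cite{FSi}.

Section 2 contains the formulas and the facts about Levi forms that we
need. The counterexamples are constructed in section 3. In section 4 we
solve the equation in the remaining cases and prove the three theorems.
Section 5 lists some questions that we leave open.

\section{Levi forms and Fourier analysis on $M$}

\subsection{Notation}

We write $H_\la(z)=H_\la(z,z)$, and identify $H_\la$ with a Hermitian
matrix. We fix $\la_*\in\Lambda$ and choose coordinates in which
$H_{\la_*}(z)=|z|^2$. The manifold $M$ is a group for the product
\[
(z,x)(z',x')=(z+z',\,x+x'+2\im\Phi(z,z')),
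\]
and the dilations $(z,x)\mapsto(tz,t^2x)$ are automorphisms. The vector
fields
\[
\Zb_v=\partial_{\bar v}-i\,\Phi(z,v)\cdot\nabla_x,\qquad
\partial_{\bar v}=\sum_j\bar v_j\frac{\partial}{\partial\bar z_j},
\qquad v\in\C^n,
\]
are left invariant and commute with each other. They annihilate
holomorphic functions of $(z,w)$, and the transpose of $\Zb_v$ is
$-\Zb_v$. With $\Zb_j$ corresponding to the coordinate vectors, we have
$\db u=\sum_jd\bar z_j\wedge\Zb_ju$.

Let $\hat u(z,\la)=\int u(z,x)e^{-i\la\cdot x}dx$, and let
$R_au(g)=u(g\,(a,0))$ for $a\in\C^n$. Then
\begin{equation}\label{fourier}
\widehat{\Zb_vu}=e^{-H_\la(z)}\,\partial_{\bar v}
\bigl(e^{H_\la(z)}\hat u\bigr),\qquad
\widehat{R_au}(z,\la)=e^{2i\im H_\la(z,a)}\,\hat u(z+a,\la).
\end{equation}
The \emph{spectrum} of $u$ is the support of $\hat u$ in the variable
$\la$. The operator identities below are to be read for each fixed
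$\la$, on functions for which $\hat u(\cdot,\la)$ is in the Schwartz
class. By left invariance it is enough to check them at $z=0$.

\subsection{Inverting a single vector field}

For $v\ne0$ put $\tau=H_\la(v)$ and $\tau_+=\max(\tau,0)$, and define
\[
\widehat{K_vu}=-\frac1\pi\int_\C\frac{e^{-|\tau||\zeta|^2}}{\zeta}\,
\widehat{R_{\zeta v}u}\,dA(\zeta),\qquad
\widehat{S_vu}=\frac{2\tau_+}\pi\int_\C e^{-\tau_+|\zeta|^2}\,
\widehat{R_{\zeta v}u}\,dA(\zeta).
\]
The operator $S_v$ is the Szeg\H{o} projection of the Heisenberg
subgroup $\{(\zeta v,t\,\Phi(v,v)):\zeta\in\C,\ t\in\R\}$, acting on
each left coset. Hence $\Zb_vS_v=0$. By \cite{KV} and Fubini's theorem,
$S_v$ and its transpose $S_v^t$ are bounded on $L^p(M)$ for
$1<p<\infty$. The next lemma is essentially in \cite{GKS}.

\begin{lemma}\label{one}
Let $1<p<\infty$ and $c>0$. On functions with spectrum in
$\{|\tau|\ge c\}$, the operator $K_v$ is bounded in $L^p$, and
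\[
K_v\Zb_v=I-S_v,\qquad \Zb_vK_v=I-S_v^t.
\]
In particular $u=K_v\Zb_vu$ if the spectrum lies in $\{\tau\le-c\}$.
\end{lemma}

\Proof On each of the half-spaces $\{\pm\tau\ge c\}$, the multiplier
$e^{-|\tau||\zeta|^2}$ is $e^{-c|\zeta|^2}$ times a translated Poisson
multiplier. Its norm on $L^p$ is thus at most $C_pe^{-c|\zeta|^2}$, and
boundedness follows from Minkowski's inequality. For the first identity,
apply the formula
$F(0)=-\pi^{-1}\int\zeta^{-1}\partial_{\bar\zeta}F\,dA$ to
$F(\zeta)=e^{-|\tau||\zeta|^2}\hat u(\zeta v,\la)$. By \eqref{fourier},
\[
\partial_{\bar\zeta}F=e^{-|\tau||\zeta|^2}
\bigl(\widehat{\Zb_vu}-2\tau_+\zeta\,\hat u\bigr)(\zeta v,\la),
\]
as required. The second identity is the transpose of the first, because
$K_v^t=-K_v$. \ProofEnd

\subsection{Turning kernels}

\begin{definition}
A smooth curve $\la(s)$, defined near $s=0$, is a \emph{turning curve of
index $q$} if the forms $H_{\la(s)}$ have constant rank and exactly $q$
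negative eigenvalues, and if $H_{\la'(0)}v\neq0$ for some
$v\in\ker H_{\la(0)}$.
\end{definition}

\begin{lemma}\label{geom}
(i) If there is no turning curve of index $0$, then $\Lambda$ is
polyhedral.

\noindent(ii) If there is no turning curve of any index, then $\Phi$ is
diagonalizable.
\end{lemma}

\Proof The set $\{\det H_\la=0\}$ is a proper algebraic subset of
$\R^m$. Partition it into finitely many connected semialgebraic
submanifolds, on each of which the signature of $H_\la$ is constant
\cite[Ch.~2]{BCR}. Call those of dimension $m-1$ \emph{sheets}.

Suppose that a sheet $\Sigma$ contains no turning curve. If $\la(s)$ is
a curve in $\Sigma$ and $v(s)\in\ker H_{\la(s)}$ is smooth, then
$H_{\la(s)}v'(s)=-H_{\la'(s)}v(s)=0$. So the kernel is a fixed subspace
$V_\Sigma\neq0$. For $v\in V_\Sigma\setminus\{0\}$, the sheet is an open
subset of the hyperplane $\{\la:H_\la(v)=0\}$. By linearity, $H_\la$
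vanishes on $V_\Sigma$ for all $\la$ in that hyperplane. The hyperplane
does not contain $\la_*$, and $H_{\la_*}=I$. Hence every $H_\la$ acts
on $V_\Sigma$ as a scalar.

The lines parallel to $\la_*$ through the strata of dimension less than
$m-1$ cover a null set. Take $\la$ outside it. For each eigenvalue $\mu$
of $H_\la$, the point $\la-\mu\la_*$ belongs to a sheet, and the kernel
at this point is the corresponding eigenspace of $H_\la$. Under the
hypothesis of (ii), these eigenspaces are therefore common eigenspaces
of all the Levi forms. Since they span $\C^n$, this proves (ii).

For (i), take for $\mu$ the least eigenvalue, so that the sheet has
index $0$. Choose a unit vector $v_\Sigma\in V_\Sigma$ for each sheet of
index $0$. The least eigenvalue of $H_\la$ equals
$\min_\Sigma H_\la(v_\Sigma)$ for almost every $\la$, hence for every
$\la$ by continuity. Thus $\Lambda$ is defined by finitely many linear
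inequalities. \ProofEnd

\section{Failure of $L^p$ estimates}

This section is devoted to the following statement.

\begin{proposition}\label{neg}
Let $1\le p\le\infty$, $p\ne2$. If there is a turning curve of index
$q$, then $M$ does not have $L^p$ estimates in degree $q$.
\end{proposition}

\subsection{A dual inequality}

Assume that \eqref{est} holds. Let $\alpha$ be a smooth compactly
supported function with values in the dual of the space of
$(0,q+1)$-forms, and let $\db^{\,t}$ denote the transpose of $\db$. If
$\alpha$ is supported in $U$, then
$\int\langle\db u,\alpha\rangle=\int\langle\tilde u,\db^{\,t}\alpha\rangle$.
We apply H\"older's inequality and then a dilation. It follows that, for
$t\ge1$ and $\alpha$ supported in $\{|z|\le t,\ |x|\le t^2\}$,
\begin{equation}\label{dual}
\Bigl|\int_M\langle\db u,\alpha\rangle\Bigr|\le C\,t\,
\|\langle\cdot\rangle^k\db u\|_p\;\|\db^{\,t}\alpha\|_{p'}.
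\end{equation}
The weight causes no loss here, since it decreases under contractions.

Put $L=k+2n+m+4$. By a cutoff at infinity, \eqref{dual} extends to
smooth $u$ with $|u|+|\db u|\le C\langle g\rangle^{-L}$. To obtain such
decay we choose a basis $\mu_1,\dots,\mu_m$ of $\R^m$ contained in
$\Lambda$, and use the CR function
\[
\Psi=\prod_{i=1}^m(1-i\mu_i\cdot w)^{-L}.
\]
Since $1-i\mu\cdot w=1+H_\mu(z)-i\mu\cdot x$ on $M$, we have
\begin{equation}\label{psi}
c\,\langle g\rangle^{-2mL}\le|\Psi(g)|\le C\,\langle g\rangle^{-L}.
\end{equation}

We shall contradict \eqref{dual} with examples depending on a large
integer $\nu$. We set
\[
N=2^\nu,\qquad \e=N^{-2},\qquad \delta=N^{-3},\qquad \rho=2\log\nu.
\]
All constants in this section are independent of $\nu$. The gain will be
a power of $\nu$, so that losses of size $\rho^C$ are harmless.

\subsection{A Besicovitch family}

We use a projective image of the classical family of lines in \cite{K}.
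It is chosen so that the lines are separated on both sides of the region
where they overlap. For $j=(j_1,\dots,j_\nu)\in\{0,1\}^\nu$ let
\[
y_j(X)=\sum_{l=1}^\nu j_l\,2^{-l}\Bigl(\bigl(3-\tfrac l\nu\bigr)X-3\Bigr)
=\beta_jX+\gamma_j,\qquad
\varphi_j(X,Y)=e^{-|Y-\e y_j(X)|/\delta}.
\]
Note that $|\beta_j|,|\gamma_j|\le3$. Put
$A=(-\infty,-1]\cup[3,\infty)$ and $B=[1,6/5]$.

\begin{lemma}\label{bes}
Let $1\le p_0\le2$ and $F=(\sum_j\varphi_j^2)^{1/2}$.

\noindent(i) For all $X$, $\int\sum_j\varphi_j\,dY=2\e$ and
$\int F^{p_0}dY\le2\e$.

\noindent(ii) For $X\in A$, $\sum_j\varphi_j\le C$.

\noindent(iii) For $X\in B$,
$\|F\|_{L^{p_0}(dY)}\le C\e^{1/p_0}\nu^{1/2-1/p_0}$.
\end{lemma}

\Proof Part (i) follows from $N\delta=\e$ and
$F^{p_0}\le\sum_j\varphi_j$. For the other parts write
\[
y_j(X)=X\sum_lj_l2^{-l}\bigl(t-\tfrac l\nu\bigr),\qquad t=3-3/X.
\]
If $X\in A$, then $|X|\ge1$ and $t\ge2$. If $j$ and $j'$ first differ at
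the place $l$, then
\[
|y_j-y_{j'}|\ge\bigl(t-\tfrac l\nu\bigr)
\Bigl(2^{-l}-\sum_{l<i\le\nu}2^{-i}\Bigr)\ge2^{-\nu}.
\]
So the points $\e y_j(X)$ are $\delta$-separated, which gives (ii).

If $X\in B$, then $0\le t\le1/2$. Let $l_0=\lfloor\nu t\rfloor\le\nu/2$.
For $l>l_0$ we have $|t-l/\nu|\le(l-l_0)/\nu$. Hence each $y_j(X)$ is
within $3\cdot2^{-l_0}/\nu$ of one of $2^{l_0}$ points. For $h\ge1$, the
intervals $T_{j,h}=\{Y:|Y-\e y_j(X)|\le h\delta\}$ therefore satisfy
\[
\Bigl|\bigcup_jT_{j,h}\Bigr|\le\e\Bigl(\frac6\nu+2h\,2^{l_0-\nu}\Bigr)
\le\frac{Ch\e}\nu,\qquad\sum_j|T_{j,h}|=2h\e.
\]
By H\"older's inequality,
$\|(\sum_j{\bf1}_{T_{j,h}})^{1/2}\|_{p_0}\le
Ch\,\e^{1/p_0}\nu^{1/2-1/p_0}$. We conclude by using
$\varphi_j\le\sum_{h\ge1}e^{1-h}{\bf1}_{T_{j,h}}$. \ProofEnd

\subsection{Wave packets}

Let $\la(s)$ be a turning curve of index $q$, and write
$H_s=H_{\la(s)}$. The space $\C^n$ is the orthogonal sum of the
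positive, negative and null spaces $V_s^+$, $V_s^-$, $V_s^0$ of $H_s$.
These depend smoothly on $s$. Let $\pi_s$ be the orthogonal projection
onto $V_s=V_s^+\oplus V_s^-$, and let $\|z\|_s^2$ be the quadratic form
of the matrix $|H_s|$. For small $s$ we have
$\|z\|_s\approx|\pi_sz|$. Moreover $V_s\ne0$, since otherwise
$H_{\la'(0)}=0$.

Take $v\in V_0^0$ as in the definition of a turning curve. Choose
$z_0\notin V_0^0$ with $H_{\la'(0)}(v,z_0)\neq0$. Then
\begin{equation}\label{ell}
\ell_s(z):=H_s(z,z_0)=\eta(z)+s\,\zeta(z)+O(s^2|z|),
\end{equation}
where $\eta$ and $\zeta$ are complex linear forms with $\eta\ne0$,
$\eta(v)=0$ and $\zeta(v)\ne0$. In particular
\[
X=\re\zeta,\qquad Y=\re\eta
\]
are part of a system of real linear coordinates on $M$. We regard the
$\varphi_j$ as functions on $M$. We also choose $v_s\in V_s^0$,
depending smoothly on $s$, with $\zeta(v_s)=1$.

\begin{lemma}\label{packet}
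Let $j\in\{0,1\}^\nu$ and $s=s_j:=-\e\beta_j$. For large $\nu$ there is
a smooth function $E_j$ on $M$ with the following properties.

\noindent(i) $\Zb_tE_j=0$ for $t\in V_s^+\oplus V_s^0$, and
$\Zb_t\overline{E_j}=0$ for $t\in V_s^-\oplus V_s^0$.

\noindent(ii) $|E_j|$ depends only on $\pi_sz$, and
$\int_{V_s\cap\{|z|\le2\}}|E_j|^2\ge c\delta$.

\noindent(iii) $|E_j|\le C$ everywhere, and $|E_j|\le C\varphi_j$ when
$|z|\le N$. If in addition $|\pi_sz|\ge2$, then
$|E_j|\le Ce^{-c/\delta^2}\varphi_j$.
\end{lemma}

\Proof Let $G_0=\exp\bigl(\delta^{-2}[i\la(s)\cdot x-\|z\|_s^2]\bigr)$.
Then
\[
\Zb_tG_0=\delta^{-2}\,(H_s-|H_s|)(z,t)\,G_0,\qquad
\Zb_t\overline{G_0}=-\delta^{-2}\,(H_s+|H_s|)(z,t)\,\overline{G_0}.
\]
So $G_0$ satisfies (i), and the same is true of its left translates
\[
G_a=\exp\bigl(\delta^{-2}[i\la(s)\cdot x-2i\im H_s(a,z)
-\|z-a\|_s^2]\bigr),\qquad a\in V_s.
\]
Let $D$ be a large constant. Let $\Gamma$ be a maximal
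$D\delta$-separated subset, for $\|\cdot\|_s$, of
\[
\{a\in V_s\ :\ |a|\le1,\ \re\ell_s(a)=\e\gamma_j\},
\]
and put $E_j=\sum_{a\in\Gamma}G_a$. Then (i) holds, and $|E_j|$ depends
only on $\pi_sz$.

If $D$ is large enough, $|E_j|\ge1/2$ whenever $\|z-a\|_s\le\delta/2$
for some $a\in\Gamma$. The set $\Gamma$ has about
$\delta^{1-\dim_\R V_s}$ points, and (ii) follows. By separation we also
have
\[
|E_j|\le C\exp\bigl(-c\,\dist(\pi_sz,\Gamma)^2/\delta^2\bigr).
\]
Now $\ell_s(z)=\ell_s(\pi_sz)$, so
$|\re\ell_s(z)-\e\gamma_j|\le C\dist(\pi_sz,\Gamma)$. For $|z|\le N$,
\eqref{ell} and $\e^2N=\delta$ give
\[
\re\ell_s(z)-\e\gamma_j=Y-\e y_j(X)+O(\delta).
\]
Finally, $\dist(\pi_sz,\Gamma)\ge1$ when $|\pi_sz|\ge2$. These facts
imply (iii). \ProofEnd

\subsection{Proof of Proposition \ref{neg}}

We choose two smooth functions $\chi,\tilde\chi:\R\to[0,1]$, with
derivatives bounded independently of $\nu$. The function $\chi$ goes
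from $1$ to $0$. The function $\tilde\chi$ goes from $0$ to $1$ and then
back to $0$. They are constant outside the following intervals.
\[
\begin{array}{c|c|c|c}
 &\chi\text{ decreases on}&\tilde\chi\text{ increases on}
 &\tilde\chi\text{ decreases on}\\ \hline
p>2&[3,4]&B&[\rho,\rho+1]\\
p<2&B&[-2,-1]&[3,4]
\end{array}
\]
In both cases $\tilde\chi=1$ on the support of $\chi'$.

\medskip\noindent\emph{The data.} Fix $j$, and let $s=s_j$. Let
$n_1,\dots,n_q$ be an orthonormal basis of $V_s^-$. Let $\omega_j$ be
the wedge product of the forms $d\overline{\langle z,n_i\rangle}$, with
$\omega_j=1$ if $q=0$. By Lemma \ref{packet}(i),
$\db(E_j\omega_j)=0$. We put
\[
u_j=\chi(X)\,e^{\zeta}\,\Psi\,E_j\,\omega_j,\qquad\text{so that}\qquad
\db u_j=\tfrac12\chi'(X)\,e^\zeta\,\Psi\,E_j\;d\bar\zeta\wedge\omega_j.
\]
Since $\chi(X)e^X$ is bounded, $u_j$ is admissible in \eqref{dual}.

Let $f_j=\langle\cdot\rangle^k\db u_j$. By \eqref{psi}, the $L^p$ norm
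of $\sum_j|f_j|$ on $\{|z|>N\}$ is at most $CN\cdot N^{-4}=C\delta$. On
$\{|z|\le N\}$ we have
\[
|f_j|\le C\,|\chi'(X)|\,W\varphi_j,
\]
where $W$ is a bounded integrable function of the coordinates other than
$Y$. We integrate first in $Y$ and use Lemma \ref{bes}. This gives
\begin{equation}\label{f}
\Bigl\|\sum_j|f_j|\Bigr\|_p\le C\e^{\frac1p}\ \ (p>2),\qquad
\Bigl\|\Bigl(\sum_j|f_j|^2\Bigr)^{\frac12}\Bigr\|_p\le
C\e^{\frac1p}\nu^{\frac12-\frac1p}\ \ (p<2).
\end{equation}

\medskip\noindent\emph{The test functions.} These must have compact
support, and the errors made in cutting them off must be much smaller
than $1/N$. For this we use the CR function
\[
\Omega=\exp\Bigl(-\cos\frac\zeta{2\rho}-\sum_{i=1}^m
\cosh\frac{w_i}{\rho^5}\Bigr).
\]
Let $0\le\psi\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in
$[-2,2]$. Let $\pi_s'$ be the orthogonal projection onto
$V_s^0\cap v_s^\perp$. Define
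\[
\theta=\psi\Bigl(\frac{\im\zeta}{2\rho^2}\Bigr)\prod_{i=1}^m
\psi\Bigl(\frac{x_i}{\rho^6}\Bigr),\qquad
\kappa_j=\psi\Bigl(\frac{|\pi_sz|}2\Bigr)\,\psi(|\pi_s'z|),
\]
\[
a_j=\tilde\chi(X)\,\theta\,\kappa_j\;e^{-\zeta}\,\Psi^{-1}\,\Omega\;
\overline{E_j}.
\]
Because $\zeta(v_s)=1$, we have $|z|\le C(1+|\zeta|)$ on the support of
$\kappa_j$. So all the $a_j$ are supported in a set of the form
\[
Q=\{-2\le X\le\rho+1,\ \ |z|\le C\rho^2,\ \ |x_i|\le2\rho^6\}.
\]
For large $\nu$, on $Q$ we have $|X|\le2\rho$ and $|\im w_i|\le\rho^5$.
Since $\cos1>1/2$,
\begin{equation}\label{omega}
|\Omega|\le\exp\Bigl(-\frac12\cosh\frac{\im\zeta}{2\rho}
-\frac12\sum_i\cosh\frac{x_i}{\rho^5}\Bigr)\qquad\text{on }Q.
\end{equation}
In particular $|\Omega|\le1$ on $Q$. At the points of $Q$ where
$\theta\ne1$, we have $|\Omega|\le\exp(-e^\rho/4)=e^{-\nu^2/4}$.

Put $t_0=v_s$ and $t_i=n_i$ for $1\le i\le q$. Define $\alpha_j$ by
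\[
\langle f,\alpha_j\rangle=a_j\,f(\Zb_{t_0},\dots,\Zb_{t_q}),
\]
and let $\xi_j=\db^{\,t}\alpha_j$. Then
$|\xi_j|\le C\sum_i|\Zb_{t_i}a_j|$. By Lemma \ref{packet}(i), the fields
$\Zb_{t_i}$ act only on the factor $\tilde\chi\theta\kappa_j$ of $a_j$.
They annihilate $\psi(|\pi_s'z|)$, so $\Zb_{t_i}\kappa_j$ is supported
where $|\pi_sz|\ge2$. Also $|\Zb_{t_i}\theta|\le C$ on $Q$. Using
\eqref{psi}, \eqref{omega} and Lemma \ref{packet}(iii), we obtain
\[
|\xi_j|\le\rho^C\,{\bf1}_Q\,\varphi_j\,
\bigl(|\tilde\chi'(X)|e^{-X}+e^{-\nu^2/4}\bigr).
\]

Suppose that $p>2$. We apply Lemma \ref{bes}(iii) where $X\in B$. In the
remaining terms we apply Lemma \ref{bes}(i), noting that
$e^{-\rho}=\nu^{-2}$. The integration in the coordinates other than $Y$
costs a factor $\rho^C$.

Suppose that $p<2$. Then $\tilde\chi'$ is supported in $A$, and
$Ne^{-\nu^2/4}\le1$. So $\sum_j|\xi_j|\le\rho^C$ by Lemma \ref{bes}(ii),
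while the integral of this sum is at most $\rho^C\e$.

In conclusion,
\begin{equation}\label{xi}
\Bigl\|\Bigl(\sum_j|\xi_j|^2\Bigr)^{\frac12}\Bigr\|_{p'}\le
\rho^C\e^{\frac1{p'}}\nu^{\frac12-\frac1{p'}}\ \ (p>2),\qquad
\Bigl\|\sum_j|\xi_j|\Bigr\|_{p'}\le\rho^C\e^{\frac1{p'}}\ \ (p<2).
\end{equation}

\medskip\noindent\emph{The pairing.} We have $\zeta(v_s)=1$ and
$v_s\perp V_s^-$. Hence the form $d\bar\zeta\wedge\omega_j$ takes the
value $1$ on $(\Zb_{t_0},\dots,\Zb_{t_q})$, and
\[
I_j:=\int_M\langle\db u_j,\alpha_j\rangle
=\frac12\int_M\chi'(X)\,\Omega\,\theta\,\kappa_j\,|E_j|^2.
\]
The factor $\kappa_j|E_j|^2$ depends only on the orthogonal projection
$z'$ of $z$ onto $v_s^\perp$. We use $(z',\zeta,x)$ as coordinates; the
Jacobian is $|v_s|^2$. By Cauchy's theorem,
\[
\int_\R\exp\bigl(-\cosh(t+iy)\bigr)\,dt=c_0:=\int_\R e^{-\cosh t}dt>0,
\qquad|y|\le1.
\]
We integrate first in $x$ and then in $\im\zeta$, using
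$\cos(X+it)=\cosh(t-iX)$. At each step, removing the cutoff $\psi$
produces an error $O(\rho^Ce^{-\nu^2/4})$. Since $\int\chi'=-1$, we find
\[
I_j=-\bigl(c_0^{m+1}\rho^{5m+1}+o(1)\bigr)\,|v_s|^2
\int_{v_s^\perp}\kappa_j|E_j|^2\,dz',
\]
uniformly in $j$. By Lemma \ref{packet}(ii), $-\re I_j\ge c\delta$.
Therefore
\begin{equation}\label{pair}
\Bigl|\sum_jI_j\Bigr|\ge cN\delta=c\,\e.
\end{equation}

\medskip\noindent\emph{Conclusion.} Let $\sigma_j$ be independent random
signs, and put $u=\sum\sigma_ju_j$ and $\alpha=\sum\sigma_j\alpha_j$.
The expectation of $\int\langle\db u,\alpha\rangle$ is $\sum I_j$. We
apply \eqref{dual} with $t=C\rho^3$.

On the right hand side, the norm with exponent larger than $2$ is
bounded for every choice of signs by \eqref{f} or \eqref{xi}. For the
other norm we use the easy half of Khintchine's inequality,
\[
\mathbb E\,\Bigl\|\sum\sigma_jF_j\Bigr\|_{p_0}\le
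\Bigl\|\Bigl(\sum|F_j|^2\Bigr)^{1/2}\Bigr\|_{p_0},\qquad1\le p_0\le2.
\]
Taking expectations and using \eqref{pair}, we get
\[
c\,\e\le\rho^C\,\e\,\nu^{-|1/2-1/p|}.
\]
Since $\rho=2\log\nu$, this is false for large $\nu$. \ProofEnd

\section{Solution operators and proofs of the theorems}

\subsection{Shifting the spectrum, and the case $p=2$}

The CR function $h_t=e^{it\la_*\cdot w}$ has modulus $e^{-t|z|^2}$.
Multiplication by $h_t$ commutes with $\db$ and translates the spectrum
by $t\la_*$. This operation adds $t$ to the eigenvalues of $H_\la$.

We use it in the following way. Suppose that $\R^m$ is partitioned, up
to a null set, into finitely many sets $P$ whose characteristic
functions are $L^p$ multipliers, and call these multipliers $\Pi_P$. Any
measurable set will do if $p=2$. By the theorem of M.~Riesz, any finite
union of polyhedra will do if $1<p<\infty$. Suppose also that for each
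$P$ there are $t\ge0$ and a linear operator $T_P$, bounded in $L^p$ on
forms with spectrum in $P+t\la_*$, such that $\db T_P\db u=\db u$ for
such forms. Then
\begin{equation}\label{shift}
\tilde u=\sum_Ph_t^{-1}\,T_P\bigl(h_t\,\Pi_P\db u\bigr)
\end{equation}
solves $\db\tilde u=\db u$ and satisfies \eqref{strong}.

Let $t(\la)$ be the least integer $t\in\{0,\dots,n\}$ such that all
eigenvalues of $H_\la+tI$ have modulus at least $1/2$. It exists because
each eigenvalue of $H_\la$ excludes at most one integer.

\begin{proposition}\label{L2}
Every $M$ has $L^2$ estimates in every degree, in the form
\eqref{strong}. If no nondegenerate $H_\la$ has exactly $q+1$ negative
eigenvalues, then every closed $(0,q+1)$-form in $L^2(M)$ is
$\db\tilde u$ for some $\tilde u\in L^2_{\rm loc}(M)$.
\end{proposition}

\Proof We use the sets $P=\{t(\la)=t\}$. By Plancherel's theorem we may
then fix $\la$, and assume that $H_\la(z)=\sum\tau_j|z_j|^2$ in an
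orthonormal basis, with all $|\tau_j|\ge1/2$. We now argue as in
\cite{PR2}. By \eqref{fourier}, $\Zb_j$ becomes
$D_j=\partial/\partial\bar z_j+\tau_jz_j$, and $[D_j,D_j^*]=2\tau_j$.
On the coefficient of $d\bar z^J$, the Laplacian of the complex is
\[
\sum_{j\in J}D_jD_j^*+\sum_{j\notin J}D_j^*D_j.
\]
The terms commute, and the $j$-th one has spectrum in $2|\tau_j|\N$. So
the nonzero spectrum of the sum lies in $[1,\infty)$, and its kernel is
trivial unless $J=\{j:\tau_j<0\}$. Consequently the canonical solution
operator has norm at most $1$ on exact forms. Under the additional
hypothesis it also solves the equation for all closed forms. \ProofEnd

\subsection{Diagonalizable quadrics}

\begin{proposition}\label{diag}
If $\Phi$ is diagonalizable and $1<p<\infty$, then \eqref{strong} holds
in every degree.
\end{proposition}

\Proof We may assume that $H_\la(z)=\sum\tau_j(\la)|z_j|^2$, with
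$\tau_j$ linear. The sets $\{t(\la)=t\}$ are then finite unions of
polyhedra. By \eqref{shift} we may restrict to spectra on which all
$|\tau_j|\ge1/2$.

Let $K_j$ and $S_j$ be the operators of Lemma \ref{one} for the $j$-th
coordinate vector. The Heisenberg subgroups belonging to different
indices commute, hence so do the corresponding operators. Let
$\epsilon_j$ be exterior multiplication by $d\bar z_j$, and let
$\iota_j$ be its adjoint. Lemma \ref{one} gives
\[
\db\,\iota_jK_j+\iota_jK_j\,\db=I-P_j,\qquad
P_j=\epsilon_j\iota_jS_j^t+\iota_j\epsilon_jS_j.
\]
The $P_j$ are bounded on $L^p$. They commute with each other and with
$\db$, and $\epsilon_j\Zb_jP_j=0$. Therefore the bounded operator
$T=\sum_j\iota_jK_jP_1\cdots P_{j-1}$ satisfies
\[
\db T+T\db=I-P_1\cdots P_n,\qquad\db P_1\cdots P_n=0.
\]
It follows that $\db T\db=\db$. \ProofEnd

\subsection{Polyhedral cones}

Here the forms $H_\la$ need not commute, and there is no product
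structure. We replace it by a maximal estimate. The reduction to
finitely many bases below is in the spirit of \cite{NP}, and the
iteration of one-parameter maximal functions is in the spirit of
\cite{C}.

Fix a basis $\mu_1,\dots,\mu_m$ of $\R^m$ contained in $\overline\Lambda$,
and write $H_i=H_{\mu_i}\ge0$. For $l\in\Z^m$ and $s\ge1$ put
\[
Q_{l,s}=s\Bigl(I+\sum_i2^{l_i}H_i\Bigr),\qquad
W_l(y)=\prod_i\frac{2^{l_i}}{(1+2^{l_i}|\mu_i\cdot y|)^2}.
\]

\begin{lemma}\label{max}
For each $c>0$ there is a sublinear operator $\mathcal M$, bounded on
$L^p(M;\ell^2)$ for $1<p<\infty$, such that for all $l$ and $s$
\[
\det Q_{l,s}\int_M|f(g\,(a,y))|\,e^{-cQ_{l,s}(a)}\,W_l(y)\,da\,dy
\le\mathcal Mf(g).
\]
\end{lemma}

\Proof Write each of the forms $I,H_1,\dots,H_m$ as a sum of squared
moduli of linear forms. Then $Q=Q_{l,s}=\sum c_\iota|\ell_\iota|^2$,
with a fixed finite family $\{\ell_\iota\}$ and with $c_\iota>0$. Among
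the forms $\sqrt{c_\iota}\,\ell_\iota$, select $n$ whose determinant has
the largest modulus. By Cramer's rule, the others are combinations of
these with coefficients of modulus at most $1$. Hence there are a real
basis $e_1,\dots,e_{2n}$ of $\C^n$, taken from a fixed finite list, and
numbers $d_\alpha>0$, such that
\[
Q\Bigl(\sum_\alpha\tau_\alpha e_\alpha\Bigr)\approx
\Theta:=\sum_\alpha(\tau_\alpha/d_\alpha)^2,\qquad
\det Q\approx\prod_\alpha d_\alpha^{-1}.
\]
The constants do not depend on $l$ or $s$.

For $a=\sum\tau_\alpha e_\alpha$ we have
$(\tau_1e_1,0)\cdots(\tau_{2n}e_{2n},0)=(a,y')$, where
\[
y'=2\sum_{\alpha<\beta}\im\Phi(\tau_\alpha e_\alpha,\tau_\beta e_\beta).
\]
Since $0\le2^{l_i}H_i\le Q$, the Cauchy--Schwarz inequality gives
$2^{l_i}|\mu_i\cdot y'|\le C\Theta$. Thus
$W_l(y'+y)\le C(1+\Theta)^{2m}W_l(y)$. The factor $(1+\Theta)^{2m}$ is
absorbed by the Gaussian, and the expression in the statement is at most
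\[
C\iint\bigl|f\bigl(g\,(\tau_1e_1,0)\cdots(\tau_{2n}e_{2n},0)(0,y)\bigr)
\bigr|\,\prod_\alpha\frac{e^{-c'(\tau_\alpha/d_\alpha)^2}}{d_\alpha}\;
W_l(y)\,d\tau\,dy.
\]
This is dominated by a composition of $2n+m$ Hardy--Littlewood maximal
operators, each taken along the left cosets of a one-parameter subgroup.
Each of them is bounded on $L^p(M;\ell^2)$, by the Fefferman--Stein
inequality \cite{FeS} and Fubini's theorem. We define $\mathcal M$ as a
constant times the sum of these compositions over the finite list of
bases. \ProofEnd

\begin{proposition}\label{poly}
If $\Lambda$ is polyhedral and $1<p<\infty$, then \eqref{strong} holds
in degree $0$.
\end{proposition}

\Proof At a relative interior point of a facet of $\overline\Lambda$,
the form $H_\la$ vanishes on some unit vector $v$. The linear function
$\la\mapsto H_\la(v)$ is positive on $\Lambda$, so it defines that
facet. Hence there are finitely many unit vectors $v_i$ with
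\[
\overline\Lambda-\la_*=\{\la:H_\la(v_i)\ge-1\text{ for all }i\}.
\]
The complement of this set is a finite disjoint union of polyhedra, each
contained in some half-space $\{H_\la(v_i)<-1\}$. On such a polyhedron
$u=K_{v_i}\Zb_{v_i}u$ by Lemma \ref{one}, and we use \eqref{shift} with
$t=0$.

On $\overline\Lambda-\la_*$ we use \eqref{shift} with $t=2$, after
dividing $\overline\Lambda$ into finitely many simplicial cones. We may
thus assume that the spectrum of $u$ lies in
\[
\Bigl\{\la=\la_*+\sum_it_i\mu_i\ :\ t_i\ge0\Bigr\},
\]
with $\mu_i$ as in Lemma \ref{max}. On this set
$H_\la=I+\sum t_iH_i$.

For $s\ge1$ define
\[
\widehat{A_su}=\int_{\C^n}b_s(\la,a)\,\widehat{R_au}\,da,\qquad
b_s(\la,a)=\Bigl(\frac{2s}\pi\Bigr)^n\det H_\la\;e^{-(2s-1)H_\la(a)}.
\]
Let $B_{s,j}$ be defined in the same way, with $\bar a_jb_s$ in place of
$b_s$. For each $\la$, $\widehat{A_su}\to\hat u$ as $s\to\infty$. By
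\eqref{fourier},
\[
e^{H_\la(z)}\widehat{A_1u}(z,\la)=\Bigl(\frac2\pi\Bigr)^n\det H_\la
\int e^{2H_\la(z,z')-H_\la(z')}\,\hat u(z',\la)\,dz'.
\]
This is holomorphic in $z$, so $\db A_1u=0$. Next we have the identity
\[
s\,\frac\partial{\partial s}\bigl(s^ne^{-2sH_\la(a)}\bigr)
=\sum_j\frac\partial{\partial\bar a_j}
\bigl(\bar a_j\,s^ne^{-2sH_\la(a)}\bigr).
\]
We multiply it by $e^{H_\la(a)}\hat u(a,\la)$, integrate by parts in
$a$, and then integrate in $s$. The result is
\[
u-A_1u=-\sum_j\int_1^\infty B_{s,j}\,\Zb_ju\;\frac{ds}s.
\]
The left hand side is a solution of the equation. It therefore suffices
to prove that, for $f$ with spectrum as above,
\begin{equation}\label{Bs}
\|B_{s,j}f\|_p\le Cs^{-1/2}\|f\|_p.
\end{equation}

Let $\Delta_l$ be the spectral projection onto the box
$\{2^{l_i}\le t_i<2^{l_i+1},\ 1\le i\le m\}$. The multiparameter
Littlewood--Paley theorem \cite[Ch.~IV]{S}, applied in the variable $x$,
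gives
\[
\|f\|_p\approx\Bigl\|\Bigl(\sum_l|\Delta_lf|^2\Bigr)^{1/2}\Bigr\|_p,
\]
and likewise for $B_{s,j}f$.

On the larger box $\{2^{l_i-1}\le t_i\le2^{l_i+2}\}$ we have
$sH_\la\approx Q_{l,s}$ and $|a|^2\le s^{-1}Q_{l,s}(a)$. Moreover
$\det H_\la$ is a polynomial in $t$ with nonnegative coefficients, by
the Cauchy--Binet formula. It follows that, for every multi-index
$\beta$,
\[
\Bigl|\prod_i\Bigl(2^{l_i}\frac\partial{\partial t_i}\Bigr)^{\beta_i}
(\bar a_jb_s)\Bigr|\le C_\beta\,s^{-1/2}\det Q_{l,s}\;e^{-cQ_{l,s}(a)}
\]
on this box. We multiply $\bar a_jb_s$ by a smooth cutoff adapted to the
larger box and equal to $1$ on the smaller one, and take the Fourier
transform in $\la$. This shows that
\[
|B_{s,j}\Delta_lf(g)|\le Cs^{-1/2}\det Q_{l,s}
\int_M|\Delta_lf(g\,(a,y))|\,e^{-cQ_{l,s}(a)}\,W_l(y)\,da\,dy.
\]
Since $B_{s,j}$ commutes with $\Delta_l$, Lemma \ref{max} now yields
\eqref{Bs}. \ProofEnd

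\subsection{Proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

\Proofof{Theorems \ref{th1} and \ref{th2}} Sufficiency is given by
Propositions \ref{poly} and \ref{diag}. If $\Lambda$ is not polyhedral,
Lemma \ref{geom} provides a turning curve of index $0$. If $\Phi$ is not
diagonalizable, it provides a turning curve of some index $q$, and
$q\le n-1$ because the kernel is not trivial. In both cases Proposition
\ref{neg} applies, for every $p\in[1,\infty]$ other than $2$. \ProofEnd

\Proofof{Theorem \ref{th3}} The domain is equivalent to a Siegel domain
by the Cayley transform. This restricts to a rational CR diffeomorphism
of a quadric $M$ onto an open subset of $S$ \cite{KW}. Since the domain
is not of tube type, $\Phi\ne0$. The closed convex hull of the values
$\Phi(z,z)$ is a nonzero subcone of the closure of an irreducible
symmetric cone, and it is invariant under a transitive group of that
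cone. It is therefore the whole closed cone. So $\Lambda$ is an
irreducible symmetric cone of rank at least two, and is not polyhedral.

Suppose that $\db$ has closed range in $L^p(S)$. By the open mapping
theorem, every smooth function $u$ can be corrected by a CR function so
that $\|\tilde u\|_{L^p(S)}\le C\|\db u\|_{L^p(S)}$. We apply this to
functions transported from $C^\infty_c(M)$. The Jacobian of the Cayley
transform and the norm of its inverse differential are continuous
semialgebraic functions on $M$, so they have polynomial growth. Hence
\eqref{est} holds in degree $0$ for some $k$. This forces $p=2$.

It remains to treat $p=2$ on the Stiefel manifold. We use a special case
of Kostant's formula \cite{Ko}. Lift functions to $U(r+b)$, with $Z$
given by the first $r$ rows. Let $E_{\alpha\beta}$ be the matrix units,
acting by the left regular representation. The complex tangent
directions and their conjugates correspond to $E_{ia}$ and $E_{ai}$,
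where $i\le r<a$. For an invariant metric, $\db^*\db$ is a multiple of
$\sum_{i,a}E_{ia}E_{ai}$, or of the same sum with the factors reversed.
Let $C_{r+b}$, $C_r$, $C_b$ be the Casimir operators
$\sum E_{\alpha\beta}E_{\beta\alpha}$ of $U(r+b)$ and of its two
diagonal blocks. Twice these two sums are equal to
\[
C_{r+b}-C_r-C_b\pm\Bigl(b\sum_iE_{ii}-r\sum_aE_{aa}\Bigr).
\]
The terms commute and have integer eigenvalues. By the Peter--Weyl
theorem, $\db^*\db$ has a spectral gap, and the range is closed.
\ProofEnd

Finally, the failure of the estimate can be seen on a single datum.

\begin{corollary}\label{cor}
Let $M$ be given by \eqref{matrix} with $r,b\ge2$. Every closed
$(0,1)$-form in $L^2(M)$ equals $\db\tilde u$ for some
$\tilde u\in L^2_{\rm loc}(M)$. For every $p\in[1,\infty]$, $p\ne2$,
there is a closed $(0,1)$-form $f\in L^p(M)$ such that $\db\tilde u=f$
has no $L^p$ solution on any neighborhood of the origin.
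\end{corollary}

\Proof The eigenvalues of $H_\la(z)=\operatorname{tr}(\la zz^*)$ have
multiplicities divisible by $b$. So the first assertion follows from
Proposition \ref{L2}.

For the second, let $\mathcal R$ be the closure in $L^p$ of
$\db C_c^\infty(M)$; it consists of closed forms. Let $\{U_i\}$ be a
countable base of neighborhoods of the origin. The pairs
$(\tilde u,f)\in L^p(U_i)\times\mathcal R$ with $\db\tilde u=f$ in $U_i$
form a Banach space. If the assertion were false, the images of these
spaces under $(\tilde u,f)\mapsto f$ would cover $\mathcal R$. By
Baire's theorem and the open mapping theorem, one of these maps would be
onto and open. This would give \eqref{est}, which is impossible because
$\Lambda$ is not polyhedral. \ProofEnd

\section{Open Questions}

The results above leave the following points undecided.

\bigskip\noindent(I) \emph{Does $M$ have $L^1$ and $L^\infty$ estimates
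in degree $0$ when $\Lambda$ is polyhedral?}

\smallskip\noindent The condition is necessary by Proposition \ref{neg}.
Our solution operators involve sharp spectral projections, which are
unbounded for these exponents.

\bigskip\noindent(II) \emph{Which quadrics have $L^p$ estimates, with
$p\ne2$, in one given degree $q\ge1$?}

\smallskip\noindent A turning curve of index $q$ is an obstruction.
Proposition \ref{poly} uses the positivity of the forms $H_i$, and we do
not have an analogue for indefinite Levi forms.

\bigskip\noindent(III) \emph{What happens when $\Lambda$ is empty?}

\smallskip\noindent In section 3 the hypothesis $\Lambda\neq\emptyset$
serves only to produce the decaying CR function $\Psi$. Without it, the
Levi forms may all be degenerate, and Lemma \ref{geom} must be replaced
by a different classification.

\end{document}
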